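\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\vec\epsilon}
\begin{document}
\title{Stability of the anharmonic vortex lattice\\ in a rotating superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We show that the thermal stability of the three-dimensional superfluid vortex
lattice, known from the harmonic theory of its Tkachenko modes, holds in the
nonlinear elastic theory.  When all fields are referred to the midpoint between
the displaced and equilibrium positions of a line, the linear relation between
flow, displacement and phase becomes exact, and the energy becomes convex at
small strain.  For a classical, defect-free lattice with a Debye cutoff we then
prove, without perturbation theory, that the displacements are finite, that the
harmonic mode intensities are correct to relative order $T$ uniformly in the
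wavevector, and that the phase correlation function lies between two power laws
whose exponents approach the harmonic one at low temperature.

\section{Introduction}

The vortex lines of a rotating superfluid form a triangular lattice with very
soft shear oscillations, the Tkachenko modes \cite{Tk,BC}.  Baym \cite{Baym}
showed that these modes nonetheless leave a three-dimensional lattice stable.
The mean square thermal displacement of a line is finite, whereas in a film it
grows logarithmically with the radius.  The phase of the condensate is less
rigid; as Moore \cite{Moore} and Baym found, its correlations fall as a power
of the distance even in three dimensions.  These conclusions, and their
extensions to rapidly rotating gases \cite{gas}, rest on an energy quadratic in
the displacements.  We ask here whether they survive when the anharmonic terms
are kept to all orders.

Smallness of the displacements does not settle the question.  The harmonic
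energy of the phase is that of a smectic, and in a smectic arbitrarily weak
anharmonicity gives corrections to the elastic constants that diverge at long
wavelength \cite{GP}.  Nonlinear theories of the vortex lattice are available
\cite{BC,EFT,Du}, but to our knowledge their fluctuations have been treated only
in perturbation theory.  For the Abrikosov lattice, the cancellation of infrared
divergences has been checked through two loops \cite{Ro}.  Recent rigorous work
on the elasticity of the lattice concerns two-dimensional ground states
\cite{DS}.  Ordinary anharmonic crystals can be controlled by convexity
\cite{BLL}, or by renormalization methods for energies that depend only on
gradients \cite{ABKM}.  Neither applies directly here, since the energy of the
vortex lattice contains the displacement itself, and fails to be convex at
arbitrarily small strain.

We remove this obstacle by a change of coordinates, which borrows the midpoint
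construction behind Poincar\'e's generating function for canonical maps
\cite{mid}.  In the new coordinates the whole nonlinearity is a local function
of quantities linear in the displacement and phase.  We obtain three results.
With the exact energy, restricted to small strains and flow velocities, the
displacements are finite and the lattice has Bragg order at low temperature.
If the restriction is replaced by a smooth continuation of the energy to large
strain, every mean square amplitude equals its harmonic value times $1+O(T)$,
uniformly in wavevector and volume, so that the smectic anomaly is absent.  In
the same setting the phase correlation function is bounded both above and below
by powers of the distance.  The results are theorems about the classical elastic
theory defined in Sec.~2, which contains no dislocations or vortex rings.

In Sec.~2 we put the nonlinear energy into midpoint form and identify its modes.
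In Sec.~3 we bound the correlation functions and draw the consequences for the
lattice and the condensate.  Appendix A estimates the spatial range of the
anharmonic couplings, and Appendix B proves the bound on the phase correlation
function.

\section{Nonlinear energy and long-wavelength modes}

We work in the frame rotating at $\vec\Omega=\Omega\hat z$, with
$n_v=m\Omega/\pi\hbar$ lines per unit area, and neglect variations of the mass
density $\rho$.  Let $\vec R(\vec r)$ be the equilibrium position, at the same
height, of the line through $\vec r$, so that the displacement
$\ep=\vec r-\vec R$ is transverse.  The condensate wave function is
$e^{i\vartheta(\vec r)}\Psi_0(\vec R)$, where $\vartheta$ is smooth and $\Psi_0$
describes the perfect lattice.  Since the averaged phase gradient of $\Psi_0$ is
$m\vec\Omega\times\vec R/\hbar$, the coarse-grained flow velocity obeys
\begin{equation}
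\vec v\cdot d\vec r=\frac{\hbar}{m}\,d\vartheta
+\vec\Omega\cdot(\vec R\times d\vec R-\vec r\times d\vec r).
\label{clebsch}
\end{equation}
The curl of this equation says that the vorticity in the laboratory frame is
$2\Omega\nabla R_x\times\nabla R_y$, one quantum per line.  The energy is
\begin{equation}
H=\int d^3r\,\left(\tfrac12\rho v^2+E_{el}\right).
\label{H}
\end{equation}
We assume only that $E_{el}$ is a smooth function of the gradients of $\vec R$
whose expansion, up to total derivatives, begins with the harmonic form
\cite{BC,Baym}
\begin{equation}
E_{el}=\frac{\mu}{2}\left[|\nabla_\perp\ep\,|^2-2(\nabla\cdot\ep\,)^2
+c\,|\partial_z\ep\,|^2\right]+\dots,\qquad \mu=\frac{\hbar\Omega\rho}{4m}.
\label{el}
\end{equation}
Here $c>0$, and $c\mu$ is the line energy per unit volume.

The energy is not convex in $\ep(\vec r)$.  Consider the two shears
$(e/q)\sin qy\,\hat x$ and $(e/q)\sin qx\,\hat y$.  Neither changes the density
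of lines, and each costs $\mu e^2/4+O(e^3)$ per unit volume.  Their mean changes
the density by the fraction $-(e^2/4)\cos qx\cos qy$, and so forces a flow whose
energy per unit volume is at least $\rho\Omega^2e^4/64q^2$.  However small the
strain $e$, this is much the larger energy at small $q$.

Let us instead regard all fields as functions of the midpoint
$\vec s=(\vec r+\vec R)/2$, so that
\begin{equation}
\vec r=\vec s+\tfrac12\ep(\vec s),\qquad \vec R=\vec s-\tfrac12\ep(\vec s).
\label{mid}
\end{equation}
Both maps are invertible when $|\nabla_\perp\ep\,|<2$ everywhere, however large
$\ep$ itself may be.  Define the velocity components $\vec w$ by
$\vec v\cdot d\vec r=\vec w\cdot d\vec s$.  On substituting (\ref{mid}) into
(\ref{clebsch}) the terms $\ep\times d\ep$ cancel, leaving
\[
\vec R\times d\vec R-\vec r\times d\vec r
=-\vec s\times d\ep-\ep\times d\vec s
=-d(\vec s\times\ep\,)-2\,\ep\times d\vec s .
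\]
Thus, with gradients now taken with respect to $\vec s$,
\begin{equation}
\vec w+2\vec\Omega\times\ep=\frac{\hbar}{m}\nabla\phi,\qquad
\phi=\vartheta-\frac{m}{\hbar}\,\vec\Omega\cdot(\vec r\times\ep\,).
\label{exact}
\end{equation}
This is the relation derived to first order in Ref.~\cite{Baym}, but in midpoint
coordinates it is exact.  The field $\phi$ is the phase that remains after the
perfect lattice has been magnetically translated by $\ep$.  In terms of the
matrix $\Lambda=\partial\vec r/\partial\vec s=1+\frac12\nabla\ep$, the energy is
\begin{equation}
H=\int d^3s\,\det\Lambda\left(\tfrac12\rho\,|(\Lambda^{T})^{-1}\vec w|^2
+E_{el}\right).
\label{Hmid}
\end{equation}
The integrand depends only on $\nabla\ep$ and $\vec w$, and both are linear in
the basic fields $\ep$ and $\phi$.

From here on we measure lengths in units of $\ell=(16\pi n_v)^{-1/2}$,
velocities in units of $2\Omega\ell$, and energies in units of $\mu\ell^3$.  The
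reduced temperature is $\tau=T/\mu\ell^3$, about $10^{-3}$ in $^4$He at 1~K and
$\Omega=1\,{\rm s}^{-1}$.  Equation (\ref{exact}) becomes
$\vec w=8\nabla\phi-\hat z\times\ep$.  Collecting the strains and velocity into
the nine-component field $\gamma=(\nabla_\perp\ep,\sqrt c\,\partial_z\ep,\vec w)$,
we have
\begin{equation}
H=H_0+\int d^3s\,U(\gamma),\qquad
H_0=\int d^3s\left[\tfrac12|\gamma|^2-(\nabla\cdot\ep\,)^2\right],
\label{split}
\end{equation}
where $U=O(|\gamma|^3)$ contains all the anharmonic terms.

We take a periodic box of volume $V=L^2Z$, with $L\geq1$ and height $Z$ an odd
integer.  We expand $\ep$ and $\phi$ in the plane waves
$V^{-1/2}e^{i\vec k\cdot\vec s}$ with
\begin{equation}
\vec k\neq0,\qquad k_\perp\leq\tfrac12,\qquad |k_z|<\pi .
\label{cut}
\end{equation}
The disc $k_\perp\leq\frac12$ is the Debye circle, with one wavevector per line.
Let $\theta$ be the polar angle of $\vec k$, let
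$\hat q=\vec k_\perp/k_\perp$ (or $\hat x\,{\rm sgn}\,k_z$ if $k_\perp=0$), and
put $\hat t=\hat z\times\hat q$ and
$\hat\theta=\hat q\cos\theta-\hat z\sin\theta$.  The modes are
$\epsilon_L$, $\epsilon_T$ and the potential flow $\chi$, defined by
\begin{equation}
\ep_k=i(\hat q\,\epsilon_L+\hat t\,\epsilon_T),\qquad
\phi_k=\frac{\chi-\epsilon_T\sin\theta}{8k}.
\label{modes}
\end{equation}
Then $\vec w_k=i(\hat k\chi-\hat t\epsilon_L+\hat\theta\cos\theta\,\epsilon_T)$,
and
\begin{align}
H_0&=\frac12\sum_{\vec k}\left(|\chi|^2+\alpha_L|\epsilon_L|^2
+\alpha_T|\epsilon_T|^2\right),\nonumber\\
\alpha_L&=1-k_\perp^2+ck_z^2,\qquad \alpha_T=\cos^2\theta+k_\perp^2+ck_z^2 .
\label{alpha}
\end{align}
These are the coefficients of Ref.~\cite{Baym}.  The sum for $\int|\gamma|^2$ is
that for $2H_0$ with $\alpha_L$ replaced by $1+k_\perp^2+ck_z^2$, which is at
most $2\alpha_L$ in the range (\ref{cut}).  Hence
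\begin{equation}
\int d^3s\,|\gamma|^2\leq4H_0 .
\label{coercive}
\end{equation}

Elasticity theory determines $U$ only for small $\gamma$.  We fix a small
$\delta\leq1$, keep the exact $U$ for $|\gamma|\leq\delta$, and continue it to
any smooth function on $\mathbb R^9$ whose derivatives obey
\begin{equation}
\|U''\|\leq\kappa,\qquad \|U'''\|,\ \|U''''\|\leq K,\qquad \|U''(0)\|\leq K\tau .
\label{U}
\end{equation}
Here $K$ is arbitrary, and $\kappa\leq\frac14$ is a numerical constant fixed in
Appendix A.  Such a continuation always exists for small $\delta$; one may
multiply the exact $U$ by a smooth function that falls from 1 to 0 between
$|\gamma|=\delta$ and $2\delta$.  The exact $U$ has $U''(0)=0$, but we allow more
in order to accommodate local changes of the integration measure \cite{measure}.

Thermal averages are taken with weight $e^{-H/\tau}$ and flat measure on the
amplitudes of $\ep$ and $\phi$, in either of two ensembles.  In the
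{\it restricted} ensemble we admit only configurations with
$|\gamma(\vec s)|\leq\delta$ for all $\vec s$, so that the energy is exactly
(\ref{H}).  This condition does not bound the displacements, since it admits
shear waves of amplitude $\delta/k$.  In the {\it smooth} ensemble we admit all
configurations.  We write $\av{\cdots}_0$ for the unrestricted average with
$U=0$, and $C$ for constants that depend only on $c$ and $K$.

\section{Correlation functions and stability of the anharmonic lattice}

It is convenient to use the variables
$\xi_k=\tau^{-1/2}(\chi,\sqrt{\alpha_L}\epsilon_L,\sqrt{\alpha_T}\epsilon_T)$.
At $\vec k=0$ we add three independent unit Gaussian variables that couple to
nothing.  Since $\xi_{-k}=\xi_k^*$, the $\xi_k$ make up a vector $\xi$ in a real
Euclidean space, with gradient $D$.  We have $\gamma=\sqrt\tau\,\Pi\xi$, where
the linear map $\Pi$ obeys $\|\Pi\|^2\leq2$ by (\ref{coercive}).  The weight is
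$e^{-S}$, with
\begin{equation}
S=\tfrac12|\xi|^2+\frac1\tau\int d^3s\,U(\gamma),\qquad
S''=1+M,\qquad M=\Pi^\dagger U''(\gamma)\Pi .
\label{S}
\end{equation}
Thus $\|M\|\leq2\kappa\leq\frac12$ in every configuration and every volume.  In
midpoint coordinates the energy is convex, and so is the set of configurations
in the restricted ensemble.

We may now use the inequality of Brascamp and Lieb \cite{BL}: for a weight
$e^{-S}$ on a convex set, with $S''>0$, any function $F$ has
\begin{equation}
{\rm Var}\,F\leq\av{D\bar F\cdot(S'')^{-1}DF}.
\label{BL}
\end{equation}
Let $A=h\cdot\xi$ be any real linear combination of the amplitudes of $\ep$ and
$\phi$.  Then $\av{A^2}_0=|h|^2$, and $\av A=0$ by translation invariance.
Adding $-tA$ to $S$ leaves $S''$ unchanged, so (\ref{BL}) gives
$d^2\ln\av{e^{tA}}/dt^2\leq2|h|^2$.  In both ensembles, and at any temperature,
we therefore have
\begin{equation}
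\av{A^2}\leq2\av{A^2}_0,\qquad \av{e^A}\leq e^{\av{A^2}_0}.
\label{gauss}
\end{equation}
Equation (\ref{coercive}) and equipartition give
$\av{|\gamma(\vec s)|^2}_0\leq C\tau$.  It follows from (\ref{gauss}) that
$\av{|\gamma|^2}\leq C\tau$ and $\av{|\gamma|^4}\leq C\tau^2$.  It also follows
that in the smooth ensemble the probability that $|\gamma|>\delta$ at a given
point, so that the continuation of $U$ comes into play there, is at most
$Ce^{-\delta^2/C\tau}$.  Expanding $U''$ about zero and using $\av\gamma=0$, we
find for $\tau\leq1$ that
\begin{equation}
\|\av{U''}\|\leq C\tau,\qquad \av{\|U''\|^4}^{1/4}\leq C\sqrt\tau .
\label{moments}
\end{equation}
Consequently $|h\cdot\av Mh|$ and $\av{|Mh|^2}$ are both at most $C\tau|h|^2$.

These estimates sharpen (\ref{gauss}).  Since $(1+M)^{-1}\leq1-M+2M^2$,
Eq.~(\ref{BL}) gives $\av{A^2}\leq(1+C\tau)|h|^2$.  In the smooth ensemble,
integration by parts gives $\av{A\,h\cdot DS}=|h|^2$ and
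$\av{(h\cdot DS)^2}=h\cdot(1+\av M)h$, and the Schwarz inequality supplies the
opposite bound.  Hence, for $\tau\leq1$ and all $A$, $L$ and $Z$,
\begin{equation}
(1-C\tau)\av{A^2}_0\;\leq\;\av{A^2}\;\leq\;(1+C\tau)\av{A^2}_0 .
\label{main}
\end{equation}
The upper bound holds in both ensembles and the lower bound in the smooth one.
In particular $\av{|\epsilon_T(\vec k)|^2}=(\tau/\alpha_T)[1+O(\tau)]$, with an
error that does not grow as $\vec k\to0$ in any direction.  Logarithmic
corrections to the stiffnesses, of the kind found in smectics, are excluded.

Consider now the displacements of the bulk lattice, taking $Z\to\infty$ and then
$L\to\infty$.  Both $\alpha_L$ and $\alpha_T$ are at least $k_\perp^2+ck_z^2$, so
that
\begin{equation}
\av{\epsilon^2}\leq(1+C\tau)\,\tau\!\int\!\frac{d^3k}{(2\pi)^3}
\left(\frac1{\alpha_L}+\frac1{\alpha_T}\right)
\leq(1+C\tau)\frac{\tau}{4\pi\sqrt c}.
\label{finite}
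\end{equation}
The anharmonic lattice is thus stable.  Equation (\ref{finite}) refers to a
fixed midpoint, but in the restricted ensemble it carries over to the individual
lines.  The line with equilibrium position $\vec R$ has displacement
$\vec u=\ep(\vec R+\vec u/2)$.  Since $|\nabla_\perp\ep\,|\leq1$, we have
$|\vec u|\leq|\ep(\vec R)|+|\vec u|/2$, that is, $|\vec u|\leq2|\ep(\vec R)|$.
By (\ref{gauss}), at any temperature,
\begin{equation}
\av{u^2}\leq\frac{2\tau}{\pi\sqrt c},\qquad
\av{\cos\vec G\cdot\vec u}\geq1-\frac{G^2\tau}{\pi\sqrt c}.
\label{bragg}
\end{equation}
For a reciprocal lattice vector $\vec G$ the second quantity is the real part of
the Bragg amplitude, which is therefore nonzero for $\tau<\pi\sqrt c/G^2$.

In a layer of fixed thickness $Z$, on the other hand, the transverse modes with
$k_z=0$ contribute $(\tau/\pi Z)\ln|\vec s_\perp-\vec s\,'_\perp|+O(\tau)$ to
$\av{|\ep(\vec s)-\ep(\vec s\,')|^2}_0$ at large separation, and all other modes
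contribute $O(\tau)$.  By (\ref{main}) this logarithmic growth persists in the
smooth ensemble, with its coefficient changed by a factor $1+O(\tau)$ at most.
Anharmonicity does not stabilize a film.

We turn to the phase.  From (\ref{modes}) and (\ref{alpha}),
\begin{equation}
\av{|\phi_k|^2}_0=\frac{\tau}{64}\,
\frac{1+k_\perp^2+ck_z^2}{k_z^2+k^2(k_\perp^2+ck_z^2)}
=\frac{\tau}{64}\,\frac{1+O(k^2)}{k_z^2+k_\perp^4}.
\label{phik}
\end{equation}
The $O(k^2)$ term is integrable.  Let $\Delta\phi=\phi(\vec s)-\phi(\vec s\,')$,
and let the two points have heights $z$, $z'$ and transverse separation
$X_\perp$.  Carrying out the $k_z$ integral in the bulk limit, we obtain
\begin{align}
\av{\Delta\phi^2}_0&=\frac{\tau}{128\pi}\int_0^{1/2}\frac{dq}{q}
\left[1-J_0(qX_\perp)e^{-q^2|z-z'|}\right]+O(\tau)\nonumber\\
&=2\eta_0\ln X+O(\tau),
\label{log}
\end{align}
where $X=(1+X_\perp^2+|z-z'|)^{1/2}$ and, with units restored in the last form,
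\begin{equation}
\eta_0=\frac{\tau}{256\pi}=\frac{m^2T}{\hbar^2\rho}\sqrt{\frac{n_v}{\pi}}.
\end{equation}
This is the harmonic result of Refs.~\cite{Moore,Baym}.  Equation (\ref{main})
shows that the true variance is the same up to a factor $1+O(\tau)$.

The variance does not determine the correlation function of the order parameter,
because $\Delta\phi$ is no longer Gaussian.  An approximately Gaussian
distribution would not suffice either, since $\av{e^{i\Delta\phi}}$ is small at
large separation and could be dominated by the error.  In Appendix B we
integrate out the fluctuations one length scale at a time, and prove that in the
smooth ensemble
\begin{equation}
\Big|\ln|\av{e^{i\Delta\phi}}|+\tfrac12\av{\Delta\phi^2}_0\Big|
\leq C\sqrt\tau\,\av{\Delta\phi^2}_0 .
\label{char}
\end{equation}
This holds for $\tau$ below a constant depending only on $c$ and $K$, in every
box with $Z\geq L^2$, and for all pairs of points with $|z-z'|\leq L^2$.  In the
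bulk limit it gives
\begin{equation}
C^{-1}X^{-\eta_0(1+C\sqrt\tau)}\;\leq\;|\av{e^{i\Delta\phi}}|\;\leq\;
CX^{-\eta_0(1-C\sqrt\tau)}
\label{power}
\end{equation}
at all distances.  The anharmonic lattice therefore combines true positional
order with algebraic phase order.  Anharmonicity neither restores long-range
phase coherence nor makes it decay faster than a power.

Equation (\ref{power}) confines the exponent to a narrow interval; we have not
shown that it has a limit as $X\to\infty$, nor optimized the constants.  The
results also do not address melting, which involves defects \cite{defects}.
Their absence from the elastic theory is why $\av{u^2}$ in (\ref{bragg}) stays
finite at all temperatures.

\section*{Appendix A. Spatial range of the anharmonic couplings}

Here we derive three estimates, (\ref{A1})--(\ref{A3}), that are used in
Appendix B.  Define layer variables
$\xi(n,\vec k_\perp)=Z^{-1/2}\sum_{k_z}\xi_ke^{ik_zn}$ at the integer heights
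$n$.  This is an orthogonal change of basis.  For any height $\zeta$ let
$d(\zeta)=1+\min(|\zeta-z|,|\zeta-z'|)$, all distances being periodic.  We call
the set $2^{j-1}\leq d<2^j$ block $j$, for $j=1,\dots,J$.  Its length, and the
number of layers in it, are at most $2^{j+2}$.  Points in blocks $i$ and
$j\geq i+2$ are at least $2^{j-2}$ apart.  Let $P_j$ project on block $j$,
whether acting on $\xi$ or on fields $\gamma(\vec s)$, and define the weight
\[
W=\sum_j2^{j/4}P_j .
\]

The map $\Pi$ multiplies each $\xi_k$ by a matrix $\Pi(\vec k)$, which can be
read off from (\ref{modes}) and the expression for $\vec w_k$.  At fixed
$\vec k_\perp\neq0$ each entry is, apart from a constant phase, a real polynomial
in $k_z$ divided by the square root of another, both of degree at most six.  For
$k_\perp=0$ this is true on each side of $k_z=0$.  Each entry thus has a bounded
number of monotone pieces, and its total variation in $k_z$ is at most a
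numerical constant times its maximum.  For any function $a(k_z)$ with this
property, summation by parts gives
\begin{equation}
\Big|\frac1Z\sum_{k_z}a(k_z)e^{ik_z\zeta}\Big|
\leq{\rm const}\,\frac{\max|a|}{1+|\zeta|}.
\label{parts}
\end{equation}

Since $\|\Pi(\vec k)\|\leq\sqrt2$, the kernel of $\Pi$ at fixed $\vec k_\perp$
falls at least as the inverse of the difference in height.  Taking the
Hilbert--Schmidt norm at fixed $\vec k_\perp$ for $|i-j|\geq2$, and using
$\|\Pi\|\leq\sqrt2$ otherwise, we find
$\|P_i\Pi P_j\|\leq{\rm const}\,2^{-|i-j|/2}$.  The blocks of $W\Pi W^{-1}$ and
$W^{-1}\Pi W$ then fall as $2^{-|i-j|/4}$, which is summable.  Both operators
therefore have norm at most a numerical constant $C_0\geq\sqrt2$.  (This is the
standard argument for singular integrals with power weights \cite{Stein}.)  We
now fix $\kappa=1/(30C_0^2)$.  Since $W$ commutes with multiplication by $U''$,
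\begin{equation}
\|WMW^{-1}\|\leq\tfrac1{30}
\label{A1}
\end{equation}
in every configuration.

Write $\Delta\phi=h\cdot\xi$ and $h_n=P_nh$.  For any scalar or vector function
$F$ of the configuration let $\|F\|_p=\av{|F|^p}^{1/p}$.  We have
\[
|WMh_n|^2\leq C_0^2\int d^3s\,\|U''(\gamma(\vec s))\|^2\,|(W\Pi h_n)(\vec s)|^2 .
\]
Multiplying by $|F|^2$ for scalar $F$, averaging, and using the Schwarz
inequality and (\ref{moments}), we obtain
\begin{equation}
\|WMh_nF\|_2\leq\sigma\,2^{n/4}|h_n|\,\|F\|_4,\qquad \sigma=C\sqrt\tau .
\label{A2}
\end{equation}

Finally, each block carries only a small part of the phase variance:
\begin{equation}
\nu\equiv\max_j|h_j|^2\leq C\tau .
\label{A3}
\end{equation}
To see this, note that the coefficient of $\xi(n,\vec k_\perp)$ in
$\phi(\vec s)$ is
$\sqrt\tau L^{-1}e^{i\vec k_\perp\cdot\vec s}\,\tilde p(z-n)$, where
\[
\tilde p(\zeta)=\frac1Z\sum_{k_z}p(\vec k)e^{ik_z\zeta},\qquad
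p=\frac1{8k}\Big(1,\,0,\,-\frac{\sin\theta}{\sqrt{\alpha_T}}\Big).
\]
By (\ref{phik}), $|p|\leq C/(|k_z|+k_\perp^2)$.  For $k_\perp\neq0$ the
components of $p$ have the algebraic form described above, so (\ref{parts})
bounds the sum of $|\tilde p|^2$ over block $j$ by $C2^{-j}k_\perp^{-4}$.  By the
Schwarz and Hausdorff--Young inequalities, the same sum is also at most
\[
C2^{j/2}\Big(\sum_n|\tilde p|^4\Big)^{1/2}
\leq C2^{j/2}\Big(\frac1Z\sum_{k_z}|p|^{4/3}\Big)^{3/2}
\leq\frac{C2^{j/2}}{k_\perp}.
\]
The last step uses $Zk_\perp^2\geq1$, which follows from $Z\geq L^2$.  The same
bounds hold for $\phi(\vec s\,')$.  They decrease with $k_\perp$, so the modes
with $k_\perp\neq0$ contribute to $|h_j|^2$ at most
\[
C\tau\int d^2k_\perp\,\min\left(2^{-j}k_\perp^{-4},\,2^{j/2}k_\perp^{-1}\right)
\leq C\tau .
\]
The modes with $k_\perp=0$ contribute, to all blocks together, at most
\[
\frac{C\tau}{L^2Z}\sum_{k_z\neq0}\frac{1-\cos k_z(z-z')}{k_z^2}
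\leq\frac{C\tau|z-z'|}{L^2}\leq C\tau .
\]
This proves (\ref{A3}).

\section*{Appendix B. Correlation function of the order parameter}

We prove (\ref{char}), taking $\tau$ small enough that $\nu\leq1/100$.  Let $E_n$
denote the thermal average over the variables in blocks $1,\dots,n$ with the
others held fixed, and let $Q_n=P_1+\dots+P_n$.  Set
\[
f_n=E_ne^{ih\cdot\xi},\qquad N_n=\|f_n\|_2^2 .
\]
Then $N_0=1$ and $N_J=|\av{e^{i\Delta\phi}}|^2$.  In the harmonic theory
$N_n/N_{n-1}=e^{-|h_n|^2}$.  We show that this remains nearly true, by following
the part $b_n$ of the gradient of $f_n$ that the harmonic theory lacks:
\begin{equation}
Df_n=i(1-Q_n)h\,f_n+b_n,\qquad b_0=0 .
\label{B1}
\end{equation}
The vector $b_n$ lies in the blocks beyond $n$.  The gradient of $f_{n-1}$ with
respect to the first $n$ blocks lies in block $n$, and equals
\[
g_n=ih_nf_{n-1}+P_nb_{n-1}.
\]

We use the Helffer--Sj\"ostrand representation of covariances \cite{HS}.  Let
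${\cal L}_n=-D^2+DS\cdot D$, with derivatives taken in the first $n$ blocks only,
and let ${\cal G}_n=(1+{\cal L}_n)^{-1}$.  For smooth $F$ with bounded gradient,
the representation reads
\begin{equation}
E_n(f_{n-1}F)-f_n\,E_nF=E_n(a_n\cdot DF),\qquad
a_n={\cal G}_n(g_n-Q_nMa_n).
\label{B2}
\end{equation}
Here $a_n=Q_nD\psi$, where ${\cal L}_n\psi=f_{n-1}-f_n$.  The first equation
follows by integrating by parts, and the second by differentiating the equation
for $\psi$.  The operator ${\cal G}_n$ acts on each component of a vector
separately, and is an average along a diffusion that preserves the thermal
distribution.  It therefore commutes with $W$ and $P_j$, and increases none of
the norms $\|\cdot\|_p$.  For $p=2$ it is self-adjoint, with
$E_n\leq{\cal G}_n\leq1$.

Iterating (\ref{B2}) gives
$Ma_n=\sum_{l\geq0}(-M{\cal G}_nQ_n)^lM{\cal G}_ng_n$.  By (\ref{A1}),
\begin{equation}
\|WMa_n\|_p\leq\tfrac{30}{29}\|WM{\cal G}_ng_n\|_p
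\leq\tfrac1{29}2^{n/4}\|g_n\|_p .
\label{B3}
\end{equation}
Next we differentiate $f_n=E_nf_{n-1}$ with respect to the outer variables.  The
derivative of the weight produces minus the covariance of $f_{n-1}$ with $DS$,
which we evaluate by (\ref{B2}).  The result is the recursion
\begin{equation}
b_n=(1-Q_n)E_n(b_{n-1}-Ma_n).
\label{B4}
\end{equation}
Define
\[
x_n=2^{-(n+1)/4}\|Wb_n\|_4,\qquad y_n=2^{-(n+1)/4}\|Wb_n\|_2 ,
\]
so that $\|b_n\|_4\leq x_n$ and $\|b_n\|_2\leq y_n$.  The first inequality in
(\ref{B3}), with (\ref{A1}) and (\ref{A2}), gives
\begin{equation}
2^{-n/4}\|WMa_n\|_2\leq\tfrac{30}{29}\sigma|h_n|\,\|f_{n-1}\|_4
+\tfrac1{29}y_{n-1}.
\label{B5}
\end{equation}
Equations (\ref{B3})--(\ref{B5}) then yield
\begin{align}
x_n&\leq2^{-1/4}\left(x_{n-1}+\tfrac1{29}\|g_n\|_4\right),\label{B6}\\
y_n&\leq0.87\left(y_{n-1}+\sigma|h_n|\,\|f_{n-1}\|_4\right).\label{B7}
\end{align}

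We first show by induction that $x_n\leq\sqrt\nu\,\|f_n\|_4$, which is trivial
for $n=0$.  Suppose that it holds for $n-1$.  The term in $h$ in (\ref{B1}) only
rotates the phase of $f_{n-1}$, so that
$D|f_{n-1}|^2=2\,{\rm Re}(\bar f_{n-1}b_{n-1})$.  Applying (\ref{BL}) to
$|f_{n-1}|^2$, with $S''\geq\frac12$, we find
\[
\|f_{n-1}\|_4^4-N_{n-1}^2\leq8\|f_{n-1}\|_4^2\,x_{n-1}^2\leq8\nu\|f_{n-1}\|_4^4 .
\]
Thus $N_{n-1}\geq(1-8\nu)\|f_{n-1}\|_4^2$.  The hypothesis also gives
$\|g_n\|_4\leq2\sqrt\nu\,\|f_{n-1}\|_4$.  Applying (\ref{BL}) to $f_{n-1}$ with
the outer variables fixed gives $N_{n-1}-N_n\leq2\|g_n\|_2^2$, and hence
\begin{equation}
N_n\geq(1-16\nu)\|f_{n-1}\|_4^2\geq(1-16\nu)N_{n-1}.
\label{B8}
\end{equation}
In particular $\|f_n\|_4\geq\sqrt{N_n}\geq0.916\,\|f_{n-1}\|_4$.  By (\ref{B6}),
$x_n\leq0.9\sqrt\nu\,\|f_{n-1}\|_4\leq\sqrt\nu\,\|f_n\|_4$, which completes the
induction.

Equation (\ref{B8}) shows that no $N_n$ vanishes, so we may put
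$t_n=y_n/\sqrt{N_n}$.  From (\ref{B7}) and (\ref{B8}),
$t_n\leq0.95\,t_{n-1}+\sigma|h_n|$, with $t_0=0$.  Young's inequality for
convolutions then gives
\begin{equation}
\sum_nt_n^2\leq400\,\sigma^2|h|^2 .
\label{B9}
\end{equation}

It remains to evaluate the change in $N_n$.  Taking $F=\bar f_{n-1}$ in
(\ref{B2}), we have
\[
N_{n-1}-N_n=\av{\bar g_n\cdot{\cal G}_ng_n}-\av{({\cal G}_n\bar g_n)\cdot Ma_n}.
\]
The square root of the first term differs by at most $y_{n-1}$ from
$|h_n|\av{\bar f_{n-1}{\cal G}_nf_{n-1}}^{1/2}$.  The last average lies between
$N_n$ and $N_{n-1}$, because $E_n\leq{\cal G}_n\leq1$.  In the second term
${\cal G}_n\bar g_n$ lies in block $n$, so the term is at most $\|g_n\|_2$ times
the right side of (\ref{B5}).  Using
$\|g_n\|_2\leq|h_n|\sqrt{N_{n-1}}+y_{n-1}$ and (\ref{B8}), we obtain
\[
\left|1-\frac{N_n}{N_{n-1}}-|h_n|^2\right|
\leq C\left[(\nu+\sigma)|h_n|^2+|h_n|\,t_{n-1}+t_{n-1}^2\right].
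\]
By (\ref{B9}) the sum of the right side over $n$ is at most
$C(\nu+\sigma)|h|^2$.  Since $0\leq1-N_n/N_{n-1}\leq16\nu$, replacing this
quantity by $-\ln(N_n/N_{n-1})$ makes a relative error of at most $16\nu$.
Summing over $n$, we conclude that
\begin{equation}
\left|\ln N_J+|h|^2\right|\leq C(\nu+\sigma)|h|^2\leq C\sqrt\tau\,|h|^2 .
\end{equation}
As $|h|^2=\av{\Delta\phi^2}_0$, this is (\ref{char}).

\begin{thebibliography}{99}
\bibitem{measure} The cutoff and the flat measure on the midpoint fields are part
of our definition of the elastic theory.  A variation $\delta\ep$ moves the line
with given $\vec R$ by $(1-\frac12\nabla_\perp\ep\,)^{-1}\delta\ep$, a pointwise
relation.  Formally, therefore, a flat measure on the line positions differs from
ours by a factor $\exp[-\int d^3s\,j(\gamma)]$.  Any such factor, with the first
four derivatives of $j$ bounded, adds $\tau j$ to $U$, and is covered by
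(\ref{U}) at low temperature.
\end{thebibliography}

\end{document}
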